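\documentclass[12pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ri}{\mathrm{i}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Spectral submanifolds from a single contraction]{Spectral Submanifolds of Damped-Forced Beams:\\ A Proof by a Single Contraction}
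\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Kogelbauer and Haller on spectral submanifolds of a damped, periodically forced Rayleigh beam. The periodic response, the slow spectral subspace along it, the analytic manifold and its polynomial reduced dynamics are all read off from the fixed point of one contraction. Uniqueness follows from a linear equation for the deviation of any competing manifold. The proof needs no invariant manifold theorem, no analytic perturbation theory and no approximate solution. We also correct the original statement; in particular, an example shows that the forcing frequency must enter the non-resonance condition.
\end{abstract}

\maketitle

\section{Introduction}

A low-dimensional model of a vibrating structure is exact when it describes the motion on an invariant manifold. Shaw and Pierre \cite{SP93,SP94} proposed to use manifolds tangent to modal subspaces for this purpose. There are usually infinitely many of them. Haller and Ponsioen \cite{HP} singled out the smoothest one, the spectral submanifold (SSM), using the theory of non-resonant manifolds of de la Llave \cite{dlL} and Cabr\'e, Fontich and de la Llave \cite{CFL}.

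Kogelbauer and Haller \cite{KH} carried this program over to a partial differential equation, a weakly forced Rayleigh beam on a nonlinear foundation. They construct the flow, find a periodic orbit, and follow the spectrum of the Poincar\'e map by analytic perturbation theory. They then invoke the main theorem of \cite{CFL}, whose proof builds an approximate manifold order by order and corrects it by a further fixed point argument. More recently, Buza and Haller \cite{BH} treated a wide class of continuum vibrations with a simpler invariant manifold theory. That theory gives finite smoothness and does not single out a smoothest manifold; for uniqueness in the Rayleigh beam, they refer back to \cite{CFL}. We know of no earlier proof of the full result that avoids \cite{CFL}.

In the present paper, we replace these constructions by one equation, \eqref{fix} below. We expand the parametrization of the manifold in a Fourier--Taylor series and keep its constant and linear terms among the unknowns, together with the reduced vector field. The only operator to be inverted is then that of the \emph{unforced linear} beam, which is diagonal. Its inverse gains one derivative in the reduced coordinates, so the equation is a contraction. The constant term of the solution is the periodic orbit, and the linear term spans the slow subspace. The shift of the Floquet exponents is absorbed by the reduced vector field and is never computed. Existence and uniqueness of the forced SSM take up Sections \ref{exist} and \ref{unique}.

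The ingredients have a long history. The invariance equation is that of the parametrization method \cite{CFL,CFL3}. Scaling and fixed point arguments in spaces of power series were used for the theorems of Poincar\'e and Dulac by Meyer \cite{Meyer} and by Ilyashenko and Yakovenko \cite{IY}. Closest to our construction is the work of van den Berg, Mireles James and Reinhardt \cite{BMR} on stable manifolds of equilibria of ODEs, which combines summable Taylor coefficients with resonant polynomial dynamics. Fourier--Taylor series along periodic orbits appear in Castelli, Lessard and Mireles James \cite{CLM}, and Huguet, de la Llave and Sire \cite{HLS} compute a torus and its whiskers simultaneously. Kogelbauer and de la Llave \cite{KL} use a contraction in an algebra of series to correct logarithmic approximations of resonant SSMs in finite dimensions. Our uniqueness proof condenses the argument of \cite{dlL,CFL}. For non-analytic nonlinearities, we combine integration from $t=\infty$, as in Nelson \cite{Nelson}, with Irwin's use of the implicit function theorem on a space of orbits \cite{Irwin}.

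The statements in \cite{KH} cannot be taken over literally. Remark \ref{compare} lists the differences, and Sections \ref{exA} and \ref{exB} give the examples behind them.

\section{The Mechanical Model}

The displacement $u(x,t)$, $0<x<\pi$, of the hinged beam satisfies
\begin{equation}\label{beam}
\begin{cases}
u_{tt}-\mu u_{ttxx}=-\alpha u_{xxxx}+\beta u_{txx}-\gamma u-\delta u_t+f(u)+\eps h(x,t),\\
u=u_{xx}=0\quad\text{at }x=0,\pi .
\end{cases}
\end{equation}
Here $\mu$ measures rotary inertia, $\alpha$ and $\gamma$ are stiffnesses, $\beta$ and $\delta$ are damping coefficients, and $f$ is the nonlinear reaction of the foundation.

\begin{assumption}\label{model}
The data in \eqref{beam} have the following properties.
\begin{enumerate}
\item The parameters are non-negative, with $\beta^2<4\alpha$, $2\beta\delta<4\gamma\mu$, $\delta^2<4\gamma$ and $\delta\mu<\beta$.
\item The function $f:\mathbb{R}\to\mathbb{R}$ is at least $C^1$, with $f(0)=f'(0)=0$ and $\int_0^uf\leq0$ for all $u$.
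\item The forcing $h\in C^1(\mathbb{R},L^2(0,\pi))$ has period $T=2\pi/\omega$.
\end{enumerate}
\end{assumption}

By (1), the parameters $\alpha,\beta,\gamma,\mu$ are positive. We do not need the growth conditions on $f$ imposed in \cite{KH}, and we use the sign condition only in Appendix III.

\section{Notation and Basic Definitions}

Let $\cH=H^1_0(0,\pi)\times L^2(0,\pi)$, and let $\cM=1-\mu\partial_x^2$ with Dirichlet conditions. For $U=(u,u_t)$, equation \eqref{beam} reads
\begin{equation}\label{sys}
\dot U=AU+G(U)+\eps H(t),\qquad G(U)=(0,\cM^{-1}f(u)),\quad H=(0,\cM^{-1}h),
\end{equation}
where $A$ is the linear part. In $G$ and $H$, only the boundedness of $\cM^{-1}$ on $L^2$ will matter. The operator $A$ has the eigenvectors $e_{\pm n}=n^{-1}(1,\lambda_{\pm n})\sin nx$, $n\geq1$, with eigenvalues
\[
\lambda_{\pm n}=-a_n\pm\ri\nu_n,\qquad a_n=\frac{\beta n^2+\delta}{2+2\mu n^2},\qquad \nu_n^2=\frac{\alpha n^4+\gamma}{1+\mu n^2}-a_n^2 .
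\]
By Lemma \ref{linear}, the decay rates $a_n$ increase strictly from $a:=a_1>0$ to the limit $b:=\beta/(2\mu)$, and
\begin{equation}\label{norm}
|U|^2=\sum_{j\neq0}|U_j|^2,\qquad U=\sum_{j\neq0}U_je_j,
\end{equation}
defines an equivalent norm on $\cH$, which we use throughout. A space and its complexification share one symbol; real vectors satisfy $U_{-j}=\overline{U_j}$. Solutions of \eqref{sys} are mild solutions. Equivalently, they are continuous curves in $\cH$ that satisfy \eqref{sys} in each coordinate $U_j$. The map from time $0$ to time $T$ is denoted by $\phi_\eps$.

Fix $N\geq1$ and split $\cH=\cE\oplus\cF$ into the modes $|j|\leq N$ and $|j|>N$. For $z\in\cE$ and a multi-index $s=(s_j)_{0<|j|\leq N}$, we write $z^s=\prod z_j^{s_j}$, $|s|=\sum s_j$ and $s\cdot\lambda=\sum s_j\lambda_j$.

We treat two cases together. In the \emph{forced case}, the index $k$ runs over $\mathbb{Z}$. In the \emph{unforced case}, we set $H=0$, $\eps=0$ and allow only $k=0$. For a Banach space $X$, let $\cS(X)$ be the Banach space of series
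\[
g(t,z)=\sum_{k,s}g_{k,s}\,e^{\ri k\omega t}z^s,\qquad g_{k,s}\in X,\qquad \|g\|=\sum_{k,s}|g_{k,s}|_X<\infty .
\]
Such a series is continuous in $(t,z)$ and analytic in $z$ for $|z|<1$. If $X$ is a Banach algebra, so is $\cS(X)$. We call $g$ \emph{real} if it takes real values at real $z$. Its derivative in $z$ is $Dg$.

\section{Spectral Submanifolds}

Let $U^\eps$ be a $T$-periodic solution of \eqref{sys}, and let $\cA_\eps$ be the derivative of $\phi_\eps$ at $U^\eps(0)$. The \emph{slow subspace} $\cE_\eps$ is the spectral subspace of the $2N$ eigenvalues of $\cA_\eps$ of largest modulus, provided they are separated from the remaining spectrum. The relative spectral quotients of $\cE$ and $\cE_\eps$ are
\[
q=\left\lfloor\frac ba\right\rfloor,\qquad q_\eps=\left\lfloor\frac{\log\Lambda_-}{\log\Lambda_+}\right\rfloor,
\]
where $\Lambda_-$ and $\Lambda_+$ are the smallest and the largest modulus in $\sigma(\cA_\eps)$. In the unforced case, $U^0=0$, $\cE_0=\cE$ and $q_0=q$ for every $T>0$.

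\begin{definition}
An \emph{invariant manifold tangent to $\cE_\eps$} is a submanifold $W\subset\cH$ with tangent space $\cE_\eps$ at $U^\eps(0)$, such that $\phi_\eps$ maps a neighborhood of this point in $W$ into $W$. In the unforced case, this is required for every $T>0$. Manifolds that agree near $U^\eps(0)$ are identified. An \emph{SSM} is such a manifold that is strictly smoother than all the others.
\end{definition}

A \emph{reduced model} on $W$ consists of embeddings $K(t,\cdot):B\to\cH$ of a neighborhood $B$ of $0\in\cE$ and polynomial vector fields $R(t,\cdot)$ on $\cE$. We require that $K(t,0)=U^\eps(t)$, that $K(0,B)=W$, and that $K(t,z(t))$ solves \eqref{sys} whenever $\dot z=R(t,z)$ in $B$. Both $K$ and $R$ are $T$-periodic, and independent of $t$ in the unforced case. The \emph{class} of the model is that of $K(t,\cdot)$, and its \emph{degree} is that of $R(t,\cdot)$. In each coordinate, the conjugacy amounts to
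\begin{equation}\label{inv}
\partial_tK+DK\cdot R=AK+G(K)+\eps H .
\end{equation}
The divisors of this equation are the numbers
\[
\Delta_{k,s,j}=\ri k\omega+s\cdot\lambda-\lambda_j .
\]

\begin{assumption}\label{nonres}
The divisors with $2\leq|s|\leq q$ and $|j|>N$ are bounded away from zero.
\end{assumption}

We call the monomial $e^{\ri k\omega t}z^se_j$ \emph{resonant} if $\Delta_{k,s,j}=0$, and we let $d$ be the largest degree $|s|$ of a resonant monomial. The monomials $z_je_j$ are resonant, so $d\geq1$. Unless the first $N$ modes resonate among themselves, $d=1$.

\begin{theorem}\label{forced}
In the forced case, let Assumptions \ref{model} and \ref{nonres} hold and let $f$ be analytic. For all sufficiently small $|\eps|$, equation \eqref{sys} has a unique $T$-periodic solution $U^\eps$ near $0$, the slow subspace $\cE_\eps$ is defined, and there is an analytic, forward-invariant SSM $W(\cE_\eps)$ tangent to it.
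\begin{enumerate}[(i)]
\item It is the only invariant manifold of class $C^{q_\eps+1}$ tangent to $\cE_\eps$.
\item It carries an analytic reduced model of degree at most $d$, and $d\leq q_\eps\leq q$.
\item If $q_\eps\geq2$, it carries a reduced model of degree at most $q_\eps-1$. This model is analytic unless $d=q_\eps=2$, in which case it is at least $C^1$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Sections \ref{exist} and \ref{unique}. Part (iii) follows from (ii) unless $d=q_\eps$, a case settled in Appendix III.
\end{proof}

The initial time $0$ plays no special role: the same proof applies to the manifolds $K(t,B)$ at every point of the periodic orbit. Without forcing, $f$ need not be analytic.

\begin{theorem}\label{unforced}
In the unforced case, let Assumptions \ref{model} and \ref{nonres} hold. Let $f$ be analytic, or of class $C^r$ with $q+1\leq r\leq\infty$. Then there is a forward-invariant SSM $W(\cE)$, tangent to $\cE$ at $0$ and as smooth as $f$.
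\begin{enumerate}[(i)]
\item It is the only invariant manifold of class $C^{q+1}$ tangent to $\cE$.
\item It carries a reduced model as smooth as $f$, of degree at most $\max(1,q-1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix II, and Appendix III if $d=q\geq2$.
\end{proof}

\begin{remark}\label{compare}
These are Theorems 4.3 and 4.4 of \cite{KH}, with three corrections.
\begin{enumerate}[(a)]
\item The non-resonance assumption printed in \cite{KH} asks only that $\Delta_{0,s,j}\neq0$. Without forcing, this is equivalent to Assumption \ref{nonres}, since $|\lambda_j|\to\infty$. With forcing, it leaves the theorem false (Section \ref{exB}). Assumption \ref{nonres} then says that $e^{Ts\cdot\lambda}\notin\sigma(e^{TA}|_\cF)$ for $2\leq|s|\leq q$. This is exactly the hypothesis of \cite{CFL} on which the original proof rests; see \cite[Assumption 6.1(5)]{KH}.
\item The degree bound $q_\eps-1$ is impossible for $q_\eps=1$ (Section \ref{exA}). The theorem quoted from \cite{CFL} gives degree $q_\eps$. We obtain $q_\eps-1$ for all $q_\eps\geq2$. In the forced case with $d=q_\eps=2$, we do not know whether the linear model can be made analytic; the quadratic one is.
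\item The unforced theorem is printed with $r\geq q$, whereas its proof needs $r\geq q+1$; see \cite[Assumption 6.1(6)]{KH}. For $r=q$, the class in which uniqueness is asserted can be empty (Section \ref{exA}), and we make no claim.
\end{enumerate}
\end{remark}

\begin{remark}
Non-zero divisors can accumulate at zero only in the forced case, and only if $\re(s\cdot\lambda)=-b$ for some $s$. This does happen for $b=4a$, the value in the worked examples of \cite{KH}. Indeed, $\nu_n=n\sqrt{\alpha/\mu}+O(1/n)$, so $e^{-bT}=|e^{T\lambda_1}|^4$ is a limit point of the numbers $e^{T\lambda_n}$ for every $T$. The hypothesis of \cite{CFL} then fails for $e^{TA}$, and Theorem \ref{forced} does not apply either. Theorem \ref{unforced} is not affected.
\end{remark}

\subsection{An example without forcing}\label{exA}
Let $\alpha=\beta=\gamma=1$, $\delta=0$, $\mu=2$ and $N=1$. Then $a=1/6$, $b=1/4$ and $q=1$, so Assumption \ref{nonres} is void. All small solutions tend to zero, which no reduced model of degree $q-1=0$ can reproduce.

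Now take $f(u)=-|u|^{1/2}u$, which is admitted in \cite{KH} with $r=q=1$. Suppose that an invariant $C^2$ manifold is tangent to $\cE$. It contains solutions with $U(0)=\rho(e_1+e_{-1})+O(\rho^2)$ as $\rho\downarrow0$, and for these $U_3(t)-e^{\lambda_3t}U_3(0)=O(\rho^2)$ at any fixed $t>0$. On the other hand, $u=2\rho e^{-at}\cos(\nu_1t)\sin x+o(\rho)$. For small fixed $t>0$, Duhamel's formula therefore gives
\[
U_3(t)-e^{\lambda_3t}U_3(0)=C\rho^{3/2}\int_0^\pi\sin^{3/2}x\,\sin3x\,dx+o(\rho^{3/2}),\qquad C\neq0 .
\]
The integral equals $-\frac19\int_0^\pi\sin^{5/2}x\,dx\neq0$, so no such manifold exists.

\subsection{An example with time-periodic forcing}\label{exB}
Let $\alpha=\beta=\gamma=1$, $\delta=0$, $\mu=7/9$, $N=1$ and $f=0$. Then $b/a=16/7$, so $q=2$, and $a_n=2a$ exactly for $n=3$. Since $\lambda_3$ is not real and $|\lambda_3|^2=41/4\neq9/2=|2\lambda_1|^2$, the condition printed in \cite{KH} holds.

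Force the beam with frequency $\omega=\nu_3$. The Poincar\'e map acts on $V=U-U^\eps(0)$ by $V_j\mapsto e^{T\lambda_j}V_j$, and $e^{T\lambda_3}=|e^{T\lambda_1}|^2$. Hence, for every $\zeta\in\mathbb{C}$, the equations
\[
V_3=\overline{V_{-3}}=\zeta|V_1|^2,\qquad V_j=0\quad(|j|\neq1,3)
\]
define an analytic invariant manifold tangent to $\cE_\eps=\cE$. Uniqueness fails for every $\eps$.

\subsection{Conclusion}
The SSM of the forced beam can be constructed without knowing the periodic orbit or its Floquet spectrum in advance. It suffices that the non-zero divisors of the unforced beam grow linearly with the degree. The proof is constructive: the iteration of \eqref{fix} converges geometrically to the manifold and its reduced model, on a domain independent of $\eps$.

\section{Appendix I: The Spectrum and the Local Flow}

\subsection{The linearized equation}

\begin{lemma}\label{linear}
We have $\nu_n^2>0$ and $\nu_n/n\to\sqrt{\alpha/\mu}$, the rates $a_n$ increase strictly to $b$, and \eqref{norm} is an equivalent norm on $\cH$.
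\end{lemma}
\begin{proof}
The claims on $a_n$ and $\nu_n$ follow from Assumption \ref{model} and the identities
\begin{gather*}
b-a_n=\frac{\beta-\delta\mu}{2\mu(1+\mu n^2)},\\
4(1+\mu n^2)^2\nu_n^2=4\alpha\mu n^6+(4\alpha-\beta^2)n^4+(4\gamma\mu-2\beta\delta)n^2+4\gamma-\delta^2 .
\end{gather*}
The usual norm of $(u,v)\in\cH$ is equivalent to the $\ell^2$ norm of $(n\hat u_n,\hat v_n)$, where hats denote sine coefficients. The map $(U_n,U_{-n})\mapsto(n\hat u_n,\hat v_n)$ has the matrix $\left(\begin{smallmatrix}1&1\\ \lambda_n/n&\lambda_{-n}/n\end{smallmatrix}\right)$. These matrices are invertible and have an invertible limit.
\end{proof}

Thus $e^{tA}$ is a diagonal, strongly continuous group, with $\|e^{tA}\|=e^{-at}$ and $\|e^{-tA}\|=e^{bt}$ for $t\geq0$.

\begin{lemma}\label{divisors}
Under Assumption \ref{nonres}, there is $c>0$ such that every non-zero divisor satisfies $|\Delta_{k,s,j}|\geq c(1+|s|)$. Only finitely many divisors vanish, and these have $|j|\leq N$ and $1\leq|s|\leq a_N/a$.
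\end{lemma}
\begin{proof}
For $|s|\geq q+1$, we have $-\re\Delta_{k,s,j}\geq a|s|-b\geq\big(a-\frac b{q+1}\big)|s|$, and the bracket is positive. Finitely many $s$ remain. If $|j|>N$, their divisors are bounded away from zero: by assumption for $|s|\geq2$, and by $\re\Delta_{k,s,j}\geq a_{N+1}-a_N$ for $|s|\leq1$. If $|j|\leq N$, only finitely many of their divisors lie in the unit disk, because $|\Delta_{k,s,j}|\to\infty$ with $|k|$. Finally, $\Delta_{k,s,j}=0$ implies $a_{|j|}=\sum_l s_la_{|l|}$, so $s\neq0$ and $a|s|\leq a_N$.
\end{proof}

\subsection{The full equation}

\begin{lemma}\label{flow}
For fixed $T$, the map $(\eps,U)\mapsto\phi_\eps(U)$ is defined and $C^1$ near $(0,0)$, with $\phi_0(0)=0$ and $D\phi_0(0)=e^{TA}$.
\end{lemma}
\begin{proof}
Since $H^1_0\subset C[0,\pi]$, the map $G$ is $C^1$ on $C([0,T],\cH)$, with $G(0)=0$ and $DG(0)=0$. Apply the implicit function theorem in this space to
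\[
U(t)=e^{tA}U(0)+\int_0^te^{(t-\tau)A}\big(G(U(\tau))+\eps H(\tau)\big)\,d\tau .
\]
Solutions are unique by Gronwall's inequality.
\end{proof}

\section{Appendix II: Existence and Uniqueness of Spectral Submanifolds}

\subsection{Existence for an analytic nonlinearity}\label{exist}
The operator $\cL Y=\partial_tY+DY\cdot Az-AY$ multiplies the monomial $e^{\ri k\omega t}z^se_j$ by $\Delta_{k,s,j}$. For $g\in\cS(\cH)$, let $\Pi g$ be the sum of its resonant terms. Let $Jg$ be the sum of the other terms, each divided by its divisor. By Lemma \ref{divisors}, $\Pi g$ is a polynomial vector field on $\cE$ of degree at most $d$ that vanishes at $z=0$, and
\begin{equation}\label{J}
\cL J+\Pi=1,\qquad\|\Pi g\|\leq\|g\|,\qquad\sum_{k,s}(1+|s|)\,|(Jg)_{k,s}|\leq c^{-1}\|g\| .
\end{equation}
The factor $|s|$ pays for one derivative in $z$:
\begin{equation}\label{bilinear}
\|D(Jg)\cdot\Pi\tilde g\|\leq\sum_{0<|j|\leq N}\|\partial_{z_j}Jg\|\,\|\Pi\tilde g\|\leq c^{-1}\|g\|\,\|\tilde g\| .
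\end{equation}

We seek both $K$ and $R$ in terms of one unknown $g\in\cS(\cH)$ and a small scale $\rho>0$:
\[
K=\rho\,(z+Jg),\qquad R=Az+\Pi g .
\]
Since $\cL z=0$, we have $\partial_tK+DK\cdot R-AK=\rho\,(g+D(Jg)\cdot\Pi g)$. The invariance equation \eqref{inv} therefore becomes
\begin{equation}\label{fix}
\boxed{\;g=\cT g:=\frac1\rho\,G\big(\rho(z+Jg)\big)+\frac\eps\rho\,H-D(Jg)\cdot\Pi g .\;}
\end{equation}

\emph{The map $\cT$ is a contraction.} Since $H$ is $C^1$, Parseval's identity gives $\sum k^2|H_k|^2<\infty$ for its Fourier coefficients. Hence $H\in\cS(\cH)$ by the Cauchy--Schwarz inequality. The Taylor series of $f$ has no terms of degree below two, and it converges on a small ball of the Banach algebra $\cS(C[0,\pi])$. So $G$ acts on a small ball of $\cS(\cH)$, with $G(0)=0$ and
\[
\|G(V)-G(\tilde V)\|\leq C_0(\|V\|+\|\tilde V\|)\|V-\tilde V\| .
\]
Together with \eqref{bilinear}, this gives a constant $C\geq1$ such that, for small $\rho$, $|\eps|\leq\rho^2$ and $\|g\|,\|\tilde g\|\leq1$,
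\[
\|\cT0\|\leq C\rho,\qquad\|\cT g-\cT\tilde g\|\leq C(\rho+\|g\|+\|\tilde g\|)\,\|g-\tilde g\| .
\]
Fix a positive $\eta<\min(a,c,1/(6C))$, and then a small $\rho\leq\eta/(2C)$. On the ball $\|g\|\leq\eta$, the map $\cT$ has Lipschitz constant at most $1/2$, and $\|\cT0\|\leq\eta/2$. It thus has a fixed point $g_\eps=\lim\cT^n0$ in this ball, and $\|g_\eps-g_0\|\leq2|\eps|\,\|H\|/\rho$.

Conjugate monomials have conjugate divisors, so $\cT$ preserves real series and $g_\eps$ is real. For $\eps=0$, it also preserves the series that are independent of $t$ and of order $O(|z|^2)$, so $g_0$ is one of them. Consequently, uniformly in $t$,
\begin{equation}\label{close}
K(t,0)=O(\eps),\qquad DK(t,0)=\rho\,\mathrm{id}_\cE+O(\eps),\qquad DR(t,0)=A|_\cE+O(\eps).
\end{equation}

\emph{The fixed point is a reduced model.} Let $B$ be the open unit ball of $\cE$. On $B$, we have $|D(Jg_\eps)|\leq\eta/c<1$, so each $K(t,\cdot)$ is an analytic embedding. Also $|\Pi g_\eps(t,z)|\leq\eta|z|$, so solutions of $\dot z=R(t,z)$ that start in $B$, real or complex, obey
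\begin{equation}\label{decay}
|z(t)|\leq e^{-(a-\eta)t}|z(0)|,\qquad t\geq0 .
\end{equation}
For fixed $j$, we have $|k\omega|\leq|\Delta_{k,s,j}|+C_j(1+|s|)$. By \eqref{J}, the $j$-th coordinate of $K$ may therefore be differentiated term by term in $t$ as well as in $z$. Thus \eqref{inv} holds in each coordinate, and the continuous curve $K(t,z(t))$ solves \eqref{sys}.

In particular, $U^\eps(t)=K(t,0)$ is a $T$-periodic solution, and $W=K(0,B)$ is a forward-invariant analytic manifold. There is no other $T$-periodic solution near $0$, because $\|D\phi_\eps\|<1$ on a fixed small ball by Lemma \ref{flow}.

\subsection{Tangency and uniqueness}\label{unique}
By \eqref{close}, the map $(z,y)\mapsto K(0,z)+y$, with $z\in\cE$ and $y\in\cF$, is a chart near $U^\eps(0)$ for small $\eps$. In this chart, $W=\{y=0\}$. Since $W$ is invariant and $\phi_\eps$ is $C^1$, we can write
\[
\phi_\eps(z,y)=\big(\varphi(z,y),\,M(z,y)\,y\big),\qquad D\phi_\eps(0,0)=\begin{pmatrix}M_1&*\\0&M_2\end{pmatrix},
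\]
where the operator $M(z,y)$ is norm-continuous and $M(0,0)=M_2$.

\emph{Tangency.} By \eqref{close} and Lemma \ref{flow}, $M_1\to e^{TA}|_\cE$ and $M_2\to e^{TA}|_\cF$ in norm as $\eps\to0$. So the moduli of the eigenvalues of the matrix $M_1$ tend to $e^{-a_1T},\dots,e^{-a_NT}$, while $\|M_2\|\to e^{-a_{N+1}T}$ and $\|M_2^{-1}\|\to e^{bT}$. For small $\eps$, the eigenvalues of $M_1$ thus dominate the rest of $\sigma(\cA_\eps)=\sigma(M_1)\cup\sigma(M_2)$. Hence $\cE_\eps$ is defined and is the tangent space of $W$. The same limits give
\begin{equation}\label{quot}
d\leq\frac{a_N}a<\frac{\log\Lambda_-}{\log\Lambda_+}<q+1,\qquad\text{and so}\qquad d\leq q_\eps\leq q .
\end{equation}

\emph{Uniqueness.} Any invariant $C^{q_\eps+1}$ manifold tangent to $\cE_\eps$ is locally a graph $y=\Psi(z)$, with $\Psi(0)=0$ and $D\Psi(0)=0$. Its invariance means that
\begin{equation}\label{cocycle}
\Psi(\chi(z))=M(z,\Psi(z))\,\Psi(z),\qquad\chi(z):=\varphi(z,\Psi(z))=M_1z+o(|z|).
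\end{equation}

Suppose that the first non-zero Taylor term $P$ of $\Psi$ has degree $m$, with $2\leq m\leq q_\eps$. Then \eqref{cocycle} gives $P\circ M_1-M_2P=0$. At $\eps=0$, the operator $P\mapsto P\circ M_1-M_2P$ multiplies $z^se_j$, for $|s|=m$ and $|j|>N$, by
\[
e^{T\lambda_j}\big(e^{T\Delta_{0,s,j}}-1\big).
\]
In the forced case, Assumption \ref{nonres} keeps $T\Delta_{0,s,j}$ away from $2\pi\ri\mathbb{Z}$, and $|e^{T\lambda_j}|\geq e^{-bT}$. The operator thus has a bounded inverse for $2\leq m\leq q$, and this persists for small $\eps$. In the unforced case, we choose $T$ outside the countable set on which one of these factors vanishes, and the operator is injective. Either way $P=0$, a contradiction. Hence $|\Psi(z)|\leq C|z|^{q_\eps+1}$ near $0$.

By the definition of $q_\eps$, there are $\theta_1\in(\Lambda_+,1)$ and $\theta_2<\Lambda_-$ with $\theta_1^{q_\eps+1}<\theta_2$. The spectral radius formula provides equivalent norms in which $\|M_1\|<\theta_1$ and $\|M_2^{-1}\|<1/\theta_2$. For small $z$, equation \eqref{cocycle} then gives $|\chi(z)|\leq\theta_1|z|$ and $|\Psi(\chi(z))|\geq\theta_2|\Psi(z)|$. Therefore
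\[
|\Psi(z)|\leq\theta_2^{-n}|\Psi(\chi^n(z))|\leq C\big(\theta_1^{q_\eps+1}/\theta_2\big)^n\longrightarrow0 ,
\]
and the manifold coincides with $W$ near $U^\eps(0)$. This proves Theorem \ref{forced} up to part (iii). It also proves Theorem \ref{unforced} for analytic $f$, with degree at most $d$. \qed

\subsection{The unforced case with a non-analytic nonlinearity}\label{smooth}
Let $f\in C^r$ with $r\geq q+1$, let $\tilde f$ be its Taylor polynomial of degree $q$, and let $\tilde G$ be the corresponding nonlinearity. Apply Section \ref{exist} to $\tilde f$, with $\eta$ so small that $\kappa=a-\eta$ satisfies $\kappa':=(q+1)\kappa>b$. Call the result $(\tilde K,R)$. We keep $R$ and correct $\tilde K$.

Let $X_\kappa$ be the space of continuous curves $V:[0,\infty)\to\cH$ with finite norm $\sup e^{\kappa t}|V(t)|$. Put $V_z(t)=\tilde K(z(t))$, where $z(t)$ is the orbit of $R$ starting at $z$. By \eqref{decay}, the functions $z\mapsto e^{\kappa t}V_z(t)$ are holomorphic and uniformly bounded on the complex unit ball. By Cauchy's estimates, $z\mapsto V_z$ is analytic into $X_\kappa$. For $V=V_z$, the curve $V+w$ solves \eqref{sys} if $w\in X_{\kappa'}$ satisfies
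\begin{equation}\label{tail}
w(t)=-\int_t^\infty e^{(t-\tau)A}\big[G(V+w)-\tilde G(V)\big](\tau)\,d\tau .
\end{equation}
The integral operator has norm at most $1/(\kappa'-b)$ on $X_{\kappa'}$.

We claim that the bracket is a $C^r$ map $X_\kappa\times X_{\kappa'}\to X_{\kappa'}$. The part $\tilde G(V+w)-\tilde G(V)$ is a continuous polynomial, since each of its terms contains a factor $w$. For the part $(G-\tilde G)(V+w)$, put $f_*=f-\tilde f$, so that $f_*^{(m)}(u)=O(|u|^{q+1-m})$ for $m\leq q+1$. Consider scalar functions of $(x,t)$, with the weight $e^{\kappa t}$ in the source and $e^{\kappa't}$ in the target. The multilinear map $(v_1,\dots,v_m)\mapsto f_*^{(m)}(u)v_1\cdots v_m$ is then controlled by the supremum of
\[
e^{(q+1-m)\kappa t}f_*^{(m)}(u(x,t)).
\]
This function is bounded, and it depends continuously on $u$ in the supremum norm. For $m\leq q$, this follows from the mean value theorem. For $q<m\leq r$, it follows from the uniform continuity of $f_*^{(m)}$ on compact sets. By the fundamental theorem of calculus, each of these multilinear maps is the Fr\'echet derivative of the preceding one. This proves the claim.

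The bracket and its derivative vanish at $(0,0)$. The implicit function theorem thus gives, for small $V$, a unique small solution $w[V]$ of \eqref{tail}. It is $C^r$ in $V$, with $w[0]=0$ and $Dw[0]=0$. Forward time shifts preserve \eqref{tail} and do not increase norms, so $w[V_z](t)=w[V_{z(t)}](0)$ by uniqueness. Hence
\[
K(z)=\tilde K(z)+w[V_z](0)
\]
maps small orbits of $R$ to solutions of \eqref{sys}. It is $C^r$, with $K(0)=0$ and $DK(0)=\rho\,\mathrm{id}_\cE$, so it embeds a small ball. Section \ref{unique} applies without change, because its chart is now $C^r$ with $r\geq q+1$. \qed

\section{Appendix III: The Degree under Internal Resonance}

Appendix II gives degree at most $d\leq q_\eps$. It remains to lower the degree by one in the exceptional case $d=q_\eps\geq2$.

\subsection{The case $d\geq3$}
We trade the resonant terms of degree $d$ for terms of degree $d-1$ by a projective change of coordinates. Let $\ell(z)=\frac1{4N}\sum z_j$, so that $\|\ell\|=\frac12$, and let $\zeta=\psi(z)=z/(1+\ell(z))$. The map $\psi$ sends the field $Az$ to the quadratic field $A\zeta-\ell(A\zeta)\zeta$. A homogeneous field $P$ of degree $m\geq1$ pulls back to
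\[
\psi^*P=(1+\ell)^{1-m}\big(P+\ell(P)z\big)\in\cS(\cE).
\]
A monomial with $|s|\geq2$ and $s_j\geq1$ has $\re\Delta_{k,s,j}<0$. The term containing $\ell(P)z$ is therefore non-resonant, and $\Pi\psi^*P=\Pi\big((1+\ell)^{1-m}P\big)$.

Let $Q$ be a resonant monomial. If it has degree $d$, choose a variable $z_l$ that divides it and put $P=Q/z_l$. The divisor of $P$ is $-\lambda_l\neq0$. That of $z_{l'}P$ is $\lambda_{l'}-\lambda_l$, which vanishes only for $l'=l$. Hence
\[
\Pi\psi^*P=\frac{2-d}{4N}\,Q,
\]
a non-zero multiple of $Q$. If $Q$ has degree below $d$, then $\Pi\psi^*Q$ is $Q$ plus resonant terms of higher degree. By descending induction, every resonant monomial is thus of the form $Q=\Pi\psi^*P_Q$, where $P_Q$ has degree at most $d-1$. Moreover, $P_Q$ has the same time dependence as $Q$ and no terms of degree below $\min(2,\deg Q)$. By averaging, we may assume that conjugate monomials have conjugate $P_Q$.

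Define $\Pi'$ by $\Pi'Q=\psi^*P_Q$ on resonant monomials and $\Pi'=0$ on the others. Put $J'=J(1-\Pi')$. Since $\Pi\Pi'=\Pi$, we have $\cL J'+\Pi'=1$, and the bounds in \eqref{J} hold for $(\Pi',J')$ with other constants. The field $\Pi'g$ takes values in $\cE$ and vanishes at $z=0$. Both operators preserve real series, as well as time-independent series of order $O(|z|^2)$. Appendix II therefore applies to $(\Pi',J')$, with a smaller $\eta$.

It now yields $R=Az+\psi^*P$ with $\deg P\leq d-1$. In the coordinate $\zeta$, this field is $A\zeta-\ell(A\zeta)\zeta+P(t,\zeta)$, of degree at most $d-1$. The embedding $K(t,\psi^{-1}(\zeta))$ is as smooth as $K$. \qed

\subsection{The case $d=2$}
The sign condition on $f$ forces $f''(0)=0$. Without forcing, all iterates $\cT^n0$ are then $O(|z|^3)$. So $\Pi g_0=0$, and $R$ is already linear.

With forcing, we use an explicit instance of Hartman's $C^1$ linearization \cite{Hartman}. By \eqref{quot} and $q_\eps=2$, we have $a_N<3a$. Split $z=(\xi,\zeta)$ into the modes with $a_{|j|}<2a$ and those with $a_{|j|}\geq2a$. A resonance requires $a_{|j|}=\sum_ls_la_{|l|}$, so the reduced equation has the form
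\[
\dot\xi=B_1(t)\xi,\qquad\dot\zeta=B_2(t)\zeta+Q(t,\xi),
\]
with $Q$ quadratic in $\xi$. Let $\Phi_1,\Phi_2$ be the evolution operators of $B_1,B_2$. By \eqref{close} and the gap between the two groups of rates, both $\|\Phi_2(t,\tau)\|$ and $\|\Phi_2(t,\tau)\|\,\|\Phi_1(\tau,t)\|$ decay exponentially as $t-\tau\to\infty$. Let $\hat Q$ be $Q$ multiplied by a smooth, compactly supported function of $\xi$ that equals $1$ near $0$. Then
\[
Y(t,\xi)=\int_{-\infty}^t\Phi_2(t,\tau)\,\hat Q\big(\tau,\Phi_1(\tau,t)\xi\big)\,d\tau
\]
is $T$-periodic and $C^1$, with $Y(t,0)=0$. Along small solutions, $\frac d{dt}Y=B_2Y+Q$. In the coordinates $(\xi,\zeta-Y(t,\xi))$, the reduced equation is therefore linear. This completes the proofs of Theorems \ref{forced} and \ref{unforced}. \qed

\end{document}
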